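\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\dist}{\mathrm{dist}}

\title{Saturation for Loose Cycles in All Uniformities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The saturation number $\sat_k(n,F)$ is the least number of edges in a maximal $F$-free $k$-uniform hypergraph on $n$ vertices. Let $C_\ell^{(k)}$ be the $k$-uniform loose cycle with $\ell$ edges. We prove that for every $k\geq 3$ and for $n$ large in terms of $\ell$,
\[
\sat_k(n,C_\ell^{(k)})=\left(\frac2k+(k-1)^{-(1/2+o(1))\ell}\right)n,
\]
where the $o(1)$ term tends to $0$ as $\ell\to\infty$. We also show that an $r$-overlapping cycle of fixed length has saturation number $\Theta(n^r)$ if $r<k/2$ or if the length is large. In particular, every loose cycle has linear saturation number. Previously this was known for the $3$-uniform loose triangle.
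\end{abstract}

\section{Introduction}

Let $F$ be a $k$-uniform hypergraph. A $k$-uniform hypergraph $H$ is \emph{$F$-saturated} if it contains no copy of $F$ and acquires one whenever a missing edge is added. The \emph{saturation number} of $F$ is
\[
\sat_k(n,F)=\min\{|E(H)| : H\text{ is $F$-saturated and }|V(H)|=n\}.
\]
The study of this function began with cliques, in the work of Erd\H os, Hajnal and Moon~\cite{EHM} on graphs and of Bollob\'as~\cite{Bol} on hypergraphs. K\'aszonyi and Tuza~\cite{KT} showed that saturation numbers of graphs are at most linear. For hypergraphs, Pikhurko~\cite{Pik} gave the general bound $O(n^{k-1})$, but the true order of magnitude is known only for special families. See~\cite{CFFS} for a survey.

\subsection{Saturation for Cycles}

For long cycles in graphs, Barefoot, Clark, Entringer, Porter, Sz\'ekely and Tuza~\cite{Bar} proved that $\sat_2(n,C_\ell)=(1+\Theta(1/\ell))n$. F\"uredi and Kim~\cite{FK} sharpened this to
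\[
\left(1+\frac1{\ell+2}\right)n-1<\sat_2(n,C_\ell)<\left(1+\frac1{\ell-4}\right)n+O(1),
\]
and Mohammadian, Poursoltani and Tayfeh-Rezaie~\cite{MPT} found the coefficient of $n$ for even $\ell\geq 28$.

For $1\leq r<k$, the \emph{$r$-overlapping cycle} $C_\ell^{(k,r)}$ has $\ell(k-r)$ cyclically ordered vertices. Its $\ell$ edges are intervals of $k$ vertices, each shifted by $k-r$ from the previous one. The \emph{loose cycle} is $C_\ell^{(k)}=C_\ell^{(k,1)}$. For $k\geq3$, the results closest to ours are the following.
\begin{itemize}
\item For Hamiltonian $r$-overlapping cycles, Ruci\'nski and \.Zak~\cite{RZ1,RZ2} obtained the order $n^r$ in several ranges, including $r=1$ and $r\geq k/2$.
\item For cycles of fixed length, English, Kostochka and Zirlin~\cite{EKZ} proved that
\[
\left(\tfrac43+o(1)\right)n\leq\sat_3(n,C_3^{(3)})\leq\tfrac32n+O(1).
\]
\item Cambie and Salia~\cite{CS} studied the loose path with two edges. For $k\geq4$ they showed that its semi-saturation number (where $H$ need not be $F$-free) lies between $2n/(k+2)-O(1)$ and $2n/k+O(1)$.
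\end{itemize}
We know of no earlier work that determines even the order of magnitude for another loose cycle of fixed length.

\subsection{Main Results}

Our main theorem is a hypergraph counterpart of the results of~\cite{Bar,FK}. It identifies both the limiting coefficient and the exponential rate at which it is approached.

\begin{theorem}\label{main}
For every $k\geq3$ and $\varepsilon>0$ there is $\ell_0$ such that for each fixed $\ell\geq\ell_0$,
\[
\left(\frac2k+\frac1{54k\,(k-1)^{\ell/2}}\right)n-O(1)\leq\sat_k(n,C_\ell^{(k)})\leq\left(\frac2k+\frac1{(k-1)^{(1/2-\varepsilon)\ell}}\right)n+O(1).
\]
The lower bound holds for every $\ell\geq3$.
\end{theorem}

Hypergraphs thus differ from graphs in two ways. The limit $2/k$ is larger than the density $1/(k-1)$ of a spanning tree. Moreover, the excess over the limit is exponentially small in $\ell$, whereas for graphs it has order $1/\ell$.

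Our second theorem gives the order of magnitude for short loose cycles and for larger overlaps.

\begin{theorem}\label{overlap}
Let $k\geq3$, $1\leq r<k$ and $\ell\geq3$ be fixed. If $r<k/2$, or if $\ell$ is sufficiently large in terms of $k$, then
\[
\sat_k(n,C_\ell^{(k,r)})=\Theta(n^r).
\]
\end{theorem}

We do not determine the exact coefficient of $n$ for an individual loose cycle, and we do not treat short cycles with $r\geq k/2$.

Section~\ref{lower} proves the lower bound in Theorem~\ref{main} by discharging. The upper bound takes more work. We outline it in Section~\ref{sketch}, develop the tools in Section~\ref{prelim}, give the construction in Section~\ref{constr}, and finish the proof in Section~\ref{final}. Section~\ref{secoverlap} proves Theorem~\ref{overlap} and is independent of the other proofs.

\subsection{Notation and Definitions}

A \emph{walk of length $j$} from $u$ to $v$ in a hypergraph is a sequence of $j$ edges in which consecutive edges intersect, the first contains $u$, and the last contains $v$. The \emph{distance} between distinct vertices is the least length of such a walk. A walk is a \emph{loose path} if consecutive edges share exactly one vertex, other pairs of edges are disjoint, and each of $u,v$ lies in only one of its edges. The degree of a vertex $v$ is $d(v)$.

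A $k$-set $S\notin E(H)$ is \emph{blocked} if $H+S$ has a copy of the forbidden cycle that uses $S$. For $C_\ell^{(k)}$, this means that two vertices of $S$ are joined by a loose path of length $\ell-1$ containing no other vertex of $S$. Any $F$-free hypergraph $H_0$ can be completed greedily to an $F$-saturated one, and only sets that are unblocked in $H_0$ are added. So for an upper bound it suffices to count the edges and the unblocked sets of $H_0$. This device is also used in~\cite{RZ1,RZ2}.

Throughout, $b=k-1$. The terms $O(1)$ do not depend on $n$.

\section{Lower Bound - Discharging}\label{lower}

Let $k,\ell\geq3$, and let $H$ be a $C_\ell^{(k)}$-saturated hypergraph on $n$ vertices. A \emph{leaf} is a vertex of degree $1$, and a vertex is \emph{heavy} if its degree is at least $3$. Let $n_1$ be the number of leaves, and put
\[
X=\sum_{w\text{ heavy}}(d(w)-2).
\]
A vertex $v\in S$ is \emph{free in $S$} if some edge meets $S$ exactly in $v$. Since every non-edge is blocked,
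\begin{equation}\label{twofree}
\text{every $k$-set with at most one free vertex is an edge of $H$.}
\end{equation}
In particular, there are fewer than $k$ isolated vertices.

\begin{lemma}\label{leaves}
$X\geq\frac98n_1-O(1)$.
\end{lemma}

\begin{proof}
Let $G$ be the multigraph on $E(H)$ in which each vertex of degree $2$ is an edge joining the two hyperedges that contain it. Let $v_0\in e_1$ be a leaf, and let $e_1,\dots,e_j$ be a path in $G$ with edges $v_1,\dots,v_{j-1}$. In $\{v_0,\dots,v_{j-1}\}$, only $v_{j-1}$ can be free.

We claim that $j\leq k-2$. Suppose that $j=k-1$. Since $e_{k-1}\neq e_1$, we can choose $w\in e_{k-1}\setminus\{v_{k-2}\}$ so that the $k$-set $\{v_0,\dots,v_{k-2},w\}$ differs from $e_1$. This set contains the leaf $v_0$, so it is not an edge. Only $w$ can be free in it, contradicting~\eqref{twofree}. Hence the components of $G$ that contain a leaf have bounded size.

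Call such a component \emph{defective} if it contains a second leaf or a cycle (possibly of length $2$). In that case we can choose the path so that $e_j$ contains a further vertex $v_j$ that is either a leaf or an edge of $G$ leading back to the path. The sequence $v_0,\dots,v_j$ has at most $k-1$ terms and no free vertex, and each of its initial segments has at most one free vertex. If there were $k$ defective components, we could concatenate their sequences and keep the first $k$ terms. The resulting set has at most one free vertex. It contains leaves from two components, so it is not an edge. Thus defective components contain $O(1)$ leaves in total.

Every other component with a leaf is a tree with exactly one leaf of $H$. If it has $j$ hyperedges, then they have
\[
kj-2(j-1)-1=(k-2)j+1
\]
incidences with heavy vertices. Call a hyperedge \emph{solitary} if it consists of a leaf and $k-1$ heavy vertices. A heavy vertex $w$ lies in at most $k-2$ solitary edges. Otherwise $w$ and the leaves of $k-1$ of them would violate~\eqref{twofree}.

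Give each heavy vertex $w$ charge $d(w)-2$, and distribute it as follows.
\begin{itemize}
\item[(D1)] If $k=3$, then $w$ gives $1$ to the solitary edge containing it, if there is one.
\item[(D2)] If $k=4$, then $w$ gives $3/8$ to each solitary edge containing it and $1/4$ to each other edge containing it.
\item[(D3)] If $k\geq5$, then $w$ gives $1/3$ to each edge containing it.
\end{itemize}
No vertex gives away more than it has. Consider a non-defective component with a leaf. If $k=3$, it is a solitary edge and receives $2$. If $k=4$, it receives $9/8$ when $j=1$ and at least $5/4$ when $j\geq2$. If $k\geq5$, it receives at least $4/3$. The lemma follows.
\end{proof}

\begin{lemma}\label{cover}
$X\geq n/(6b^{\ell/2})-O(1)$.
\end{lemma}

\begin{proof}
Let $\rho=\lfloor(\ell-1)/2\rfloor$. Call a vertex \emph{remote} if its distance from every heavy vertex exceeds $\rho$. On a shortest path from a vertex to its nearest heavy vertex, consecutive edges meet in vertices of degree $2$. So the number of vertices that are not remote is at most
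\[
\sum_{w\text{ heavy}}\bigl(1+d(w)(b+\dots+b^\rho)\bigr)\leq2b^\rho\sum_{w\text{ heavy}}d(w)\leq6b^\rho X.
\]
If two remote vertices are joined by a walk of length at most $\ell-1\leq2\rho+1$, then consecutive edges of this walk also meet in vertices that are not heavy. Hence each remote vertex is within distance $\ell-1$ of at most $4b^{\ell-1}$ others. Any $k$ vertices at pairwise distance at least $\ell$ would form an unblocked non-edge. Therefore only $O(1)$ vertices are remote.
\end{proof}

Summing degrees and applying the two lemmas, we get
\[
k|E(H)|=2n+X-n_1-O(1)\geq2n+\frac X9-O(1)\geq2n+\frac n{54b^{\ell/2}}-O(1).
\]
This is the lower bound in Theorem~\ref{main}.

\section{Upper Bound: Proof Sketch}\label{sketch}

This section is informal, and the later proofs do not rely on it.

Section~\ref{lower} suggests that almost all vertices should have degree $2$. As in~\cite{EKZ}, we attach many copies of a \emph{brick} to a core of bounded size. As in~\cite{CS}, the brick is the dual of a $k$-regular graph $\Gamma$. It meets the rest of the hypergraph only in a set of \emph{sites} of density roughly $b^{-\ell/2}$. There are three difficulties.

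\medskip\noindent\textbf{Exact lengths.} We join the sites to the core by chains of cliques, each just too small to contain $C_\ell^{(k)}$. A short path through a clique can be stretched to length exactly $\ell-1$. It then suffices to arrange that cycles leaving a clique are longer than $\ell$, while almost every new edge closes such a cycle of length at most $\ell$.

\medskip\noindent\textbf{Split edges.} It is tempting to give $\Gamma$ girth greater than $\ell$, but for $k\geq4$ this fails. Take an edge of the brick, and form a set $S$ from two of its vertices in one copy and the other $k-2$ in another copy. A path that blocks $S$ would yield a cycle through the original edge, unless its two ends collide when the copies are identified. To allow such collisions, we assemble $\Gamma$ from \emph{cells} of bounded size. Every cycle of $\Gamma$ either stays in a cell or is very long.

\medskip\noindent\textbf{Many short connections.} To reach the exponent $1/2$, distant sites must be connected through the core by paths of length $o(\ell)$, and these paths must not combine into cycles. We let all such paths at a given site start with edges that contain the same two vertices. A loose cycle can use only one of these edges.

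\section{Upper Bound: Preliminary Lemmas}\label{prelim}

Fix $k\geq3$ and $0<\varepsilon<1/10$, and let $h=\max\{k,\lceil20/\varepsilon\rceil\}$. Fix a $b$-regular, $b$-connected graph $A$ of girth at least $2h+1$, and put $a=|V(A)|\geq2k+1$. For $b=2$ take a cycle. For $b\geq3$ such a graph exists because a large random $b$-regular graph is $b$-connected with probability tending to $1$, and has girth at least $2h+1$ with probability bounded away from $0$ (see~\cite{Wor}).

From now on, $\ell$ is sufficiently large in terms of $k$, $\varepsilon$ and $A$. Set
\begin{gather*}
\tau=\lceil\varepsilon\ell/10\rceil,\qquad\sigma=4\tau,\qquad\mu=\lfloor\ell/4\rfloor+1,\\
R=\lfloor\ell/2\rfloor+1-2\sigma,\qquad t=\lfloor\ell/2\rfloor-7\tau,\qquad D=\ell-1-2\sigma.
\end{gather*}

\subsection{The Brick}

By the theorem of Erd\H os and Sachs~\cite{ES}, for every $g$ there is an $a$-regular graph of girth at least $g$ on at most $4a^g$ vertices. Let $Q$ be such a graph for $g=20k\ell$. Replace each vertex of $Q$ by a copy of $A$, called a \emph{cell}, and attach the $a$ edges at that vertex to distinct vertices of the cell. This gives a $k$-regular graph $\Gamma$, whose vertices we call \emph{nodes}. Edges between cells are \emph{ties}, and the others are \emph{cell edges}. Every node is on exactly one tie, and $\Gamma$ has girth at least $2h+1$.

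The \emph{brick} $B$ is the dual of $\Gamma$. Its vertex set is $E(\Gamma)$, and each node gives an edge of $B$, consisting of the $k$ edges of $\Gamma$ at that node. Thus
\[
|E(B)|=\frac2k|V(B)|,
\]
and two edges of $B$ share at most one vertex. A cycle of $\Gamma$ has length at most $a$ or at least $20k\ell$, so $B$ is $C_\ell^{(k)}$-free. We write $d_B(s,s')$ for distance in $B$. For $s\neq s'$, it is the least number of nodes on a path of $\Gamma$ from an end of $s$ to an end of $s'$.

A set of edges of $\Gamma$ \emph{touches} the ends of its edges and the cells containing these ends. Let $W$ be a set of at most $k+1$ edges. Let $\Gamma_W$ be the subgraph of $\Gamma$ induced by the cells within $Q$-distance $3\ell$ of a cell touched by $W$. These cells induce a forest in $Q$. Indeed, a shortest cycle among them would have at most $6\ell+1$ vertices in each of at most $2k+2$ balls, and so would be shorter than $20k\ell$. Hence every tie of $\Gamma_W$ is a cut edge.

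For a node $f$ in a cell touched by $W$, the other nodes in its component of $\Gamma_W$ fall into two \emph{sides}. The \emph{tie side} is reached through the tie at $f$, and the \emph{cell side} is the rest. Every path in $\Gamma_W$ between the two sides passes through $f$. We write $\dist$ for the distance between nodes of $\Gamma_W$, which may be infinite. All nodes that we use are within distance $\ell$ of a cell touched by $W$. So any path of $\Gamma$ of length at most $\ell$ between them lies in $\Gamma_W$.

\subsection{Sites}

A \emph{tame path} is a non-backtracking walk in $\Gamma$ with at most $\ell$ edges and with no $h+1$ consecutive cell edges. It never returns to a cell that it has left. Within each cell it follows the unique shortest route, since the girth exceeds $2h$. So a tame path is the unique shortest path between its ends.

A tame path can be prolonged in $b$ ways, unless it ends with $h$ cell edges, in which case it must continue along a tie. These forced steps are more than $h$ apart. Hence, as long as the total length is at most $\ell$,
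\begin{equation}\label{growth}
\text{a tame path has at least $b^{(1-1/h)j-1}$ tame prolongations by $j$ edges.}
\end{equation}
An edge $s$ is \emph{seen from $f$ at depth $i$} on a given side if it is the last edge of a tame path with $i$ edges that leaves $f$ on that side. The nearer end of $s$ is then at distance $i-1$ from $f$.

\begin{lemma}\label{sites}
There are disjoint sets $P_1,P_2\subseteq E(\Gamma)$, with union $P$, such that
\begin{enumerate}[label=(\alph*)]
\item $|P|\leq b^{-R}|V(B)|$;
\item $d_B(s,s')>R$ for all distinct $s,s'\in P$;
\item for every node $f$, each side of $f$, every $i\in[t,\ell]$ and each $c\in\{1,2\}$, some member of $P_c$ is seen from $f$ at depth $i$ on that side.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $\Delta=4b^R$ edges of $\Gamma$ are within $d_B$-distance $R$ of a given edge. Let $p=1/(8\Delta)$. Independently give each edge mark $1$ with probability $p$, mark $2$ with probability $p$, and no mark otherwise. Put an edge with mark $c$ in $P_c$ if no other marked edge is within distance $R$ of it. Then (b) holds, and by Markov's inequality (a) fails with probability at most $1/16$.

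Fix $f$, a side, $i$ and $c$ as in (c), and let $j=\lfloor\tau/2\rfloor$. By~\eqref{growth}, at least $2^{\tau/5}$ tame paths with $j$ edges leave $f$ on this side. Append a tie to each one that does not already end with a tie. These paths are unique shortest paths with different first $j$ edges. So the branches beyond their final ties are pairwise disjoint.

Consider one branch. We have $i-j-1\geq R+\tau/2-2$ and $\ell/(2h)\leq\tau/4$. By~\eqref{growth}, the path leading into the branch has at least $b^{R+\tau/4-3}\geq\Delta$ tame prolongations to length $i$, and these have distinct last edges. Let $Y$ consist of $\Delta$ of these last edges. Since $i-j-1>R$, all edges within distance $R$ of $Y$ lie in the branch.

For $s\in Y$, consider the event that $s$ has mark $c$ and that no other edge in $Y$ or within distance $R$ of $s$ is marked. Its probability is at least $p(1-2p)^{2\Delta}\geq p/2$, and these $\Delta$ events are disjoint. So $Y$ meets $P_c$ with probability at least $1/16$.

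Different branches are independent. Hence the chosen instance of (c) fails with probability at most $(15/16)^{2^{\tau/5}}$. There are at most $4\ell\cdot 4a^{20k\ell+1}$ instances, so the union bound completes the proof.
\end{proof}

Fix such sets. The members of $P_c$ are the \emph{sites of class $c$}. Two sites $s,s'$ of different classes are \emph{partners} if $d_B(s,s')\geq D$. Every site $s$ has at least $k+1$ partners. To find them, apply (c) at an end of $s$, on the side not containing the other end, with depths $D,\dots,D+k$.

\subsection{Outlets}

Let $U\subseteq W$ with $1\leq|U|\leq k$. A node $f$ is an \emph{outlet} of $U$ if it is on exactly one edge of $U$ and one of its sides contains no node touched by $U$. This side is unique, and we denote it by $\Sigma(f)$.

We say that $U$ \emph{reaches} a site $s$ \emph{in $j$ steps} if some walk with at most $j$ nodes leads from a node touched by $U$ to an end of $s$, and no node of the walk is on two edges of $U$. If $f$ is an outlet and $s$ is seen from $f$ at depth $i$ on the side $\Sigma(f)$, then $U$ reaches $s$ in $i$ steps.

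\begin{lemma}\label{outlet}
For every node $z$ of $\Gamma_W$, the set $U$ has an outlet $f$ with $z\notin\Sigma(f)$. We may choose it so that in addition
\begin{enumerate}[label=(\alph*)]
\item $\dist(z,f)\geq2$, if some edge of $U$ is not incident with $z$;
\item $\dist(z,f)\geq3$, if $U$ touches a cell at $Q$-distance at least $2$ from the cell of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
First assume that $U$ lies in the component of $z$. If all edges of $U$ are incident with $z$, take the other end of any of them. Otherwise, let $U_0$ be the set of edges of $U$ not incident with $z$. Let $C$ be a cell touched by $U_0$ that is as far as possible from the cell of $z$ in the forest of cells.

\textbf{Case 1:} $z\notin C$. Let $u$ be the node of $C$ whose tie leads toward $z$. Nothing beyond the other ties of $C$ is touched by $U$. If $U$ has edges inside $C$, they form a forest, which has a leaf $f\neq u$. This is an outlet, and $\Sigma(f)$ is its tie side. If $U$ has no edge inside $C$, then the tie at $u$ belongs to $U_0$. Now $f=u$ is an outlet, and $\Sigma(f)$ is its cell side. In both cases $z\notin\Sigma(f)$ and $\dist(z,f)\geq2$. Under the hypothesis of (b), a path from $z$ to $C$ uses at least two ties and a cell edge, so $\dist(z,f)\geq3$.

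\textbf{Case 2:} $z\in C$. Then $U_0$ lies inside $C$, and the hypothesis of (b) fails. Together with all the cell edges at $z$, the set $U_0$ has at most $2k-1$ edges, so it forms a forest. This forest has a leaf $f$ that is neither $z$ nor a neighbor of $z$. Then $f$ is an outlet, and $\Sigma(f)$ is its tie side.

Finally, suppose that $U$ has edges in a component not containing $z$. Apply the above to these edges and any node of that component. This gives an outlet at infinite distance from $z$.
\end{proof}

\begin{lemma}\label{two}
If $|U|\geq2$, then $U$ has two outlets at distance at least $2$. If $|U|=k$ and $U\notin E(B)$, then $U$ has two outlets at distance at least $3$.
\end{lemma}

\begin{proof}
Take any outlet $f_1$, and apply Lemma~\ref{outlet}(a) with $z=f_1$ to get an outlet $f_2$ at distance at least $2$. For the second statement, suppose that $f_1$ and $f_2$ have a common neighbor $z$. Some edge of $U$ is not incident with $z$, so there is an outlet $f_3$ with $\dist(z,f_3)\geq2$. If $f_3$ were within distance $2$ of both $f_1$ and $f_2$, then $\Gamma$ would have a cycle of length at most $6$.
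\end{proof}

Let $f$ and $f'$ be outlets of $U$ and $U'$, respectively, where $U'=U$ is allowed. We call them \emph{opposite} if $f\notin\Sigma(f')$, $f'\notin\Sigma(f)$ and $\dist(f,f')\geq3$. Two outlets of the same set are opposite whenever their distance is at least $3$.

\begin{lemma}\label{opposite}
If $f$ and $f'$ are opposite, then there are partners $s,s'$ seen from $f,f'$ on the sides $\Sigma(f),\Sigma(f')$ at depths $i,i'$ with $i+i'=D-2$.
\end{lemma}

\begin{proof}
Let $i=\lfloor(D-2)/2\rfloor$ and $i'=\lceil(D-2)/2\rceil$. Both are at least $t$, so Lemma~\ref{sites}(c) gives $s\in P_1$ and $s'\in P_2$ at these depths. Any path in $\Gamma_W$ from $\Sigma(f)$ to $\Sigma(f')$ passes through $f$ and then $f'$. Hence $d_B(s,s')\geq(i-1)+3+(i'-1)+1=D$.
\end{proof}

The next lemma handles sets that are split between two bricks.

\begin{lemma}\label{split}
Let $U,U'\subseteq E(\Gamma)$ be nonempty, possibly overlapping, with $|U|+|U'|\leq k$, and let $W=U\cup U'$. Then either $U$ and $U'$ have opposite outlets, or there is a site that both of them reach in $t+a+3$ steps.
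\end{lemma}

\begin{proof}
Choose outlets $f$ of $U$ and $f'$ of $U'$ at maximum distance. Suppose that $f'\in\Sigma(f)$. By Lemma~\ref{outlet}, $U$ has an outlet $f_1$ with $f'\notin\Sigma(f_1)$. Then $f_1\neq f$ and $f_1\notin\Sigma(f)$, so $\dist(f_1,f')>\dist(f,f')$, a contradiction. Thus $f'\notin\Sigma(f)$, and likewise $f\notin\Sigma(f')$. We may therefore assume that every outlet of $U$ is within distance $2$ of every outlet of $U'$.

Call a node \emph{dead for $U$} if it is on two edges of $U$. We claim that there is a cell $C$, touched by $W$, that each of $U,U'$ can enter by a walk of at most three nodes, starting at one of its outlets and avoiding its dead nodes. If $|U|=1$, then $U$ has no dead nodes, and we take the cell of $f'$. The case $|U'|=1$ is symmetric.

Otherwise, Lemma~\ref{two} gives outlets $f_1,f_2$ of $U$ at distance at least $2$, and similarly $f_1',f_2'$ of $U'$. If some $f_i$ shares a cell with some $f_j'$, the claim holds, so suppose not. A path of length at most $2$ between different cells uses exactly one tie. Hence the cells of $f_1,f_2$ are adjacent to the cells of $f_1',f_2'$. Since $Q$ has no $4$-cycle, we may assume by symmetry that $f_1$ and $f_2$ lie in the same cell.

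Let $uu'$ be the tie from this cell to the cell of $f_j'$. Then
\[
\dist(f_i,u)+1+\dist(u',f_j')\leq2\qquad\text{for }i=1,2.
\]
As $f_1$ and $f_2$ are distinct and non-adjacent, $u$ is their unique common neighbor and $f_j'=u'$. This holds for both $j=1$ and $j=2$, so $f_1'=f_2'$, a contradiction. The claim is proved.

Since $a>2k$, the cell $C$ has a node $g$ such that $W$ touches neither $g$ nor its tie side. The set $U$ is a forest with at most $k-1$ edges, so it has at most $k-2$ dead nodes. The same holds for $U'$. As $C$ is $(k-1)$-connected, each of the two walks can be continued inside $C$ to $g$ without meeting its dead nodes. Both can then go on to a site seen from $g$ at depth $t$ on the tie side.
\end{proof}

\section{Upper Bound: The Construction}\label{constr}

We first build an auxiliary hypergraph $L$. It has \emph{small} edges of size $k$ and \emph{big} edges of size
\[
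q=(k-1)\ell-1.
\]
A \emph{chain} between two given vertices is a loose path of big edges joining them, all of whose other vertices are new.

\begin{construction}\label{H0}
Take disjoint copies $B_1,\dots,B_m$ of $B$. For each site $s\in P$, take a set $Z_s$ of $(k-1)(k-2)$ new vertices $z_{s,1},z_{s,2},\dots$, and write $x_s=z_{s,1}$ and $w_s=z_{s,2}$. Add the following.
\begin{itemize}
\item \textbf{Stems.} For each $i\leq m$ and $s\in P$, join the copy of $s$ in $B_i$ to $x_s$ by a chain of length $\sigma$.
\item \textbf{Spokes.} For each class $c$ and each $j\leq(k-1)(k-2)$, take a new vertex $o_{c,j}$, called a \emph{center of class $c$}. Join it to $z_{s,j}$ by a chain of length $\mu$, for every $s\in P_c$.
\item \textbf{Gate edges.} For each pair of partners, take at least $k$ new vertices, called its \emph{connectors}. If $v$ is a connector of a pair containing $s$, then every $k$-set $g$ with
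\[
\{x_s,w_s,v\}\subseteq g\subseteq Z_s\cup\{v\}
\]
is a small edge, called a \emph{gate edge at $s$}.
\end{itemize}
For large $n$, choose $m$ as large as possible so that, with $k$ connectors per pair, there are at most $n$ vertices. Add $O(1)$ further connectors to make the number of vertices exactly $n$. This defines $L$. Let $H_0$ be obtained from $L$ by replacing each big edge with all of its $k$-subsets.
\end{construction}

The \emph{core} consists of the connectors and all vertices of the spokes, including the centers and the sets $Z_s$. It has $O(1)$ vertices. The vertices outside the core and the bricks are \emph{stem vertices}. Two gate edges at the same site share at least two vertices. Any other two edges of $L$ share at most one.

\begin{lemma}\label{free}
The hypergraph $H_0$ is $C_\ell^{(k)}$-free.
\end{lemma}

\begin{proof}
Suppose that $T$ is a copy of $C_\ell^{(k)}$ in $H_0$. It uses at most one gate edge at each site. Gate edges at different sites can meet only in a connector, and each gate edge contains only one connector. So $T$ does not consist of gate edges alone. Nor does it lie in a brick. Hence $T$ uses a subset of some big edge. Since $q<(k-1)\ell$, it is not contained in that big edge.

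Replace each edge of $T$ by the edge of $L$ containing it, and merge consecutive repetitions. Together with the vertices where consecutive edges meet, this gives a closed trail in the incidence graph of $L$. The trail decomposes into cycles. One of them, say $\Lambda$, passes through a big edge. It uses at most $\ell$ edges of $L$, and at most one gate edge at each site.

If $\Lambda$ uses a big edge, it traverses the whole chain containing it. So $\Lambda$ is made of gate edges and of \emph{long segments} of two kinds.
\begin{enumerate}[label=(\roman*)]
\item Two spokes with a common center. Such a segment joins $Z_s$ to $Z_{s'}$, where $s\neq s'$ have the same class. Its length is $2\mu>\ell/2$.
\item Two stems and a path in a brick between their sites $s\neq s'$. Its length is at least $2\sigma+d_B(s,s')>2\sigma+R>\ell/2$.
\end{enumerate}
Thus $\Lambda$ has exactly one long segment, and the rest of $\Lambda$ is a path of gate edges from $Z_s$ to $Z_{s'}$. By the first paragraph, this path consists of two edges meeting in a connector, so $s$ and $s'$ are partners. The segment is therefore of kind (ii), and $\Lambda$ has length at least $2\sigma+D+2=\ell+1$, a contradiction.
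\end{proof}

\section{Upper Bound: Blocked Sets and Final Proof}\label{final}

Let $S$ be a $k$-set that is not an edge of $H_0$. An edge of $L$ is \emph{live} if it contains at most one vertex of $S$. We partition the vertices into \emph{zones}: the core is a zone, each brick is a zone, and each stem vertex forms a zone by itself. Every small edge lies within a zone.

\begin{lemma}\label{stretch}
The set $S$ is blocked in each of the following situations.
\begin{enumerate}[label=(\alph*)]
\item Some big edge is not live.
\item Two vertices of $S$ are joined by a loose path in $L$ of length at most $\ell-1$ that uses a big edge and contains no other vertex of $S$.
\item Two vertices of $S$ in different zones are joined by a walk of at most $\ell-1$ live edges that uses at most one gate edge at each site.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The big edge contains at least $2$ and at most $k-1$ vertices of $S$. Delete all but two of them. At least $q-(k-3)=(k-1)(\ell-1)+1$ vertices remain, and these support a loose path of length $\ell-1$ between the two.

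(b) Replace one big edge of the path by a loose path inside it, choosing its length so that the total becomes $\ell-1$. Replace every other big edge by a suitable $k$-subset.

(c) Using only edges of the given walk, take a shortest walk that joins two vertices of $S$ in different zones. Any two of these edges share at most one vertex, so it is a loose path. Its first and last edges are live. A vertex of $S$ in any other edge would be in a different zone from one of the two ends, giving a shorter walk. The path changes zones, so it uses a big edge. Now apply (b).
\end{proof}

From now on we assume that all big edges are live.

\begin{claim}\label{core}
Suppose that $S$ meets the core but is not contained in it. For every site $s$, there is a walk of at most $2\mu+2$ live edges from $x_s$ to a core vertex of $S$ that uses at most one gate edge at each site.
\end{claim}

\begin{proof}
The set $S$ has at most $k-1$ vertices in the core.

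\textbf{Case 1:} $S$ meets $Z_s$. We may assume that $x_s\notin S$. Choose $z\in S\cap Z_s$, taking $z=w_s$ if $w_s\in S$. Choose a connector $v\notin S$ of a pair containing $s$. Some gate edge contains $x_s,w_s,v,z$ and no other vertex of $S$. For $k=3$ this is immediate. For $k\geq4$ it holds because $Z_s\setminus\{x_s,w_s\}$ has at least $k(k-3)-(k-1)\geq k-3$ vertices outside $S$.

\textbf{Case 2:} $S$ misses $Z_s$ but contains a vertex $y$ of a spoke. All gate edges at $s$ are live, and $y$ is within $\mu$ big edges of a center $o$. If $o$ has the class of $s$, follow the spoke from $o$ to $Z_s$ and then at most one gate edge to $x_s$. Otherwise, choose a partner $s'$ of $s$ with $Z_{s'}\cap S=\emptyset$. Follow the spoke from $o$ to $Z_{s'}$, a gate edge at $s'$ to a connector of $\{s,s'\}$, and a gate edge at $s$ to $x_s$.

\textbf{Case 3:} All core vertices of $S$ are connectors. Then all gate edges are live. Take a connector in $S$, and let $s'$ be the member of its pair that has the class of $s$. One gate edge leads to $x_{s'}$, and at most two spokes lead from there to $x_s$.
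\end{proof}

For each site $s$, fix one of its ends $z(s)$ in $\Gamma$. Say that $s$ is \emph{close} to $U\subseteq E(\Gamma)$ if every cell touched by $U$ is within $Q$-distance $1$ of the cell of $z(s)$. Call $S$ \emph{exceptional} if, for some $i$, it consists of a nonempty set $U\subseteq V(B_i)$ and a nonempty set of stem vertices, all on stems of $B_i$ whose sites are close to $U$.

\begin{lemma}\label{blocked}
If $S$ is neither exceptional nor contained in the core, then $S$ is blocked.
\end{lemma}

\begin{proof}
We identify subsets of a brick with sets of edges of $\Gamma$. If $U=S\cap V(B_i)$ reaches $s$ in $j$ steps, then $B_i$ has a walk of at most $j$ live edges from $U$ to its copy of $s$. Except in Case 3, we exhibit a walk as in Lemma~\ref{stretch}(c).

\textbf{Case 1:} $S$ meets the core. If $S$ has a stem vertex, that vertex is within $\sigma$ big edges of some $x_s$. Otherwise $S$ meets a brick in a set $U$. This set has an outlet, so it reaches some site $s$ in $t$ steps, and the stem of $s$ leads on to $x_s$. Either way, Claim~\ref{core} completes a walk of length at most
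\[
t+\sigma+2\mu+2\leq\ell-3\tau+4\leq\ell-1.
\]

In the remaining cases $S$ misses the core, so all gate edges are live.

\textbf{Case 2:} $S$ meets no brick. Take two vertices of $S$, on stems of sites $s$ and $s'$. If these sites have the same class, then $x_s$ and $x_{s'}$ are joined by at most two spokes. If not, first go from $x_s$ through two gate edges to $x_{s''}$, where $s''$ is a partner of $s$. The total length is at most $2\sigma+2\mu+2\leq\ell-1$.

\textbf{Case 3:} $S$ lies in one brick. Take $W=S$. By Lemma~\ref{two}, $S$ has opposite outlets $f,f'$. Let $s,s'$ be the partners given by Lemma~\ref{opposite}. The tame paths from $f$ to $s$ and from $f'$ to $s'$ are shortest paths of $\Gamma$, at distance at least $3$ from each other. They give two disjoint loose paths in the brick, of total length $D-2$, each meeting $S$ only in its first vertex. Join them by the stems of $s$ and $s'$ and two gate edges with a common connector. We obtain a loose path of length $D-2+2\sigma+2=\ell-1$, and Lemma~\ref{stretch}(b) applies.

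\textbf{Case 4:} $S$ meets two different bricks, in sets $U$ and $U'$. Apply Lemma~\ref{split}. If there are opposite outlets, then Lemma~\ref{opposite} gives a walk of length $\ell-1$ through two stems and two gate edges, as in Case 3. Otherwise $U$ and $U'$ reach a common site $s$. Its stems in the two bricks meet at $x_s$, so we get a walk of length at most
\[
2(t+a+3)+2\sigma\leq\ell-6\tau+2a+6\leq\ell-1.
\]

\textbf{Case 5:} $S$ meets exactly one brick $B_i$, in a set $U$, and contains a stem vertex. Since $S$ is not exceptional, it has a vertex $y$ on the stem of a site $s$ in a brick $B_j$, where either $s$ is not close to $U$ or $j\neq i$. Take $W=U\cup\{s\}$.

\textbf{Case 5.1:} $s$ is not close to $U$. By Lemma~\ref{outlet}(b), $U$ has an outlet $f$ with $z(s)\notin\Sigma(f)$ and $\dist(z(s),f)\geq3$. Both ends of $s$ lie outside $\Sigma(f)$, at distance at least $2$ from $f$. Let $s'$ be a site of the other class, seen from $f$ at depth $D-2$ on the side $\Sigma(f)$. Then
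\[
d_B(s,s')\geq2+(D-3)+1=D,
\]
so $s$ and $s'$ are partners. Walk from $y$ to $x_s$, through two gate edges to $x_{s'}$, along the stem of $s'$ into $B_i$, and on to $U$. The length is at most $\sigma+2+\sigma+D-2=\ell-1$.

\textbf{Case 5.2:} $s$ is close to $U$ and $j\neq i$. All edges of $B_j$ are live. Let $f$ be an outlet of $U$, and let $s'$ be a site seen from $f$ at depth $t$ on the side $\Sigma(f)$. Walk from $y$ along its stem to $s$ in $B_j$. Inside $B_j$, pass through at most two cells to $f$, and follow the tame path to $s'$. Then take the two stems of $s'$ from $B_j$ to $B_i$, and follow the tame path backward to $U$. The length is at most
\[
\sigma+2a+t+2\sigma+t\leq\ell-2\tau+2a\leq\ell-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
By Lemma~\ref{free}, we can complete $H_0$ to a saturated hypergraph $H$. By Lemma~\ref{blocked}, every added edge is exceptional or is one of the $O(1)$ subsets of the core. Below, $K_1$ and $K_2$ depend only on $k$ and $a$.

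Fix a brick and a site $s$, and consider the exceptional sets with a vertex on the corresponding stem. Such a set involves only cells within $Q$-distance $1$ of the cell of $z(s)$, and only stems of sites $s'$ for which the cell of $z(s')$ is within $Q$-distance $2$ of it. So all these sets lie in a fixed set of at most $K_1\ell^2$ vertices. The stem itself contributes $\sigma\binom qk$ edges to $H_0$.

Since $m|V(B)|\leq n$, Lemma~\ref{sites}(a) gives
\[
|E(H)|\leq m|E(B)|+K_2\ell^{2k}m|P|+O(1)\leq\left(\frac2k+K_2\ell^{2k}b^{-R}\right)n+O(1).
\]
Finally, $R\geq(1/2-0.8\varepsilon)\ell-8$, so $K_2\ell^{2k}b^{-R}\leq b^{-(1/2-\varepsilon)\ell}$ for large $\ell$.
\end{proof}

\section{Overlapping Cycles}\label{secoverlap}

We now prove Theorem~\ref{overlap}, with fresh notation. Let $F=C_\ell^{(k,r)}$, $p=k-r$ and $m=\min\{r,p\}$. The vertices of $F$ are $1,\dots,\ell p$, and its edges are $e_i=\{ip+1,\dots,ip+k\}$ for $0\leq i<\ell$, taken modulo $\ell p$.

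The lower bound is a standard count (compare~\cite{RZ1}). In an $F$-saturated hypergraph, every $k$-set shares at least $r$ vertices with some edge. Each edge does so with $O(n^{k-r})$ sets, so there are $\Omega(n^r)$ edges.

For the upper bound we use a theorem of Erd\H os~\cite{Erd}: there is a finite tournament in which, for every set of at most $k$ vertices, some other vertex dominates all of them. Fix such a tournament, depending only on $k$.

\begin{construction}\label{gadgets}
For each vertex $\alpha$ of the tournament, take a separate copy $V_\alpha$ of $V(F)\setminus e_0$. Add \emph{ordinary} vertices until there are $n$ vertices in total. For $1\leq i<\ell$, an \emph{$\alpha$-edge of type $i$} consists of the copy of $e_i\setminus e_0$ in $V_\alpha$ and a set of $|e_i\cap e_0|$ further vertices, called its \emph{slots}. We require the following.
\begin{itemize}
\item If $i>\ell/2$, all slots are ordinary.
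\item If $i\leq\ell/2$, at most $m-1$ slots are not ordinary, and each of those lies in some $V_\beta$ with $\alpha$ dominating $\beta$.
\end{itemize}
Let $H_1$ consist of all these edges.
\end{construction}

Every edge has at most $r$ slots, and hence at most $r$ ordinary vertices.

\begin{claim}\label{manyordinary}
Every $k$-set $S$ with at least $r+1$ ordinary vertices is blocked in $H_1$.
\end{claim}

\begin{proof}
Choose $\alpha$ dominating every $\beta$ for which $V_\beta$ meets $S$. Identify $S$ with $e_0$ so that the positions $1,\dots,r$ and $k$ hold ordinary vertices. For $i>\ell/2$ we have $e_i\cap e_0\subseteq\{1,\dots,r\}$. For $1\leq i\leq\ell/2$ we have $e_i\cap e_0\subseteq\{p+1,\dots,k\}$, and this set holds at most $\min\{r-1,p-1\}=m-1$ vertices that are not ordinary. So $S\cup V_\alpha$ spans a copy of $F$ in $H_1+S$.
\end{proof}

Only $O(n^r)$ sets have at most $r$ ordinary vertices. It therefore remains to show that $H_1$ is $F$-free. Suppose that $T$ is a copy of $F$ in $H_1$.

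\begin{claim}\label{run}
For some $\alpha$, the cycle $T$ has consecutive $\alpha$-edges $g_1,\dots,g_{\ell-1}$, where $g_i$ has type $i$.
\end{claim}

\begin{proof}
Call an edge \emph{interior} if it has no slots. A $\beta$-edge with $\beta\neq\alpha$ has at most $m-1$ vertices in $V_\alpha$. So the two neighbors in $T$ of an interior $\alpha$-edge of type $i$ are $\alpha$-edges of type $i\pm1$. They meet it in different sets, so one has type $i-1$ and the other has type $i+1$.

\textbf{Case 1:} $r<k/2$. All types other than $1$ and $\ell-1$ are interior, so we are done if $T$ has an interior edge. Otherwise, every edge of $T$ has exactly $r$ slots, at least one of them ordinary. Two $\alpha$-edges of the same type share at least $p>r$ vertices, so they are not both in $T$. If $\ell=3$, we may therefore assume that no two edges of $T$ belong to the same $\alpha$.

Let $g$ be an $\alpha$-edge and $g'$ a $\beta$-edge that are consecutive in $T$. If $\alpha$ dominates $\beta$, then $g'$ misses $V_\alpha$, so $g\cap g'$ is the set of slots of $g$. If $\alpha=\beta$, then $\ell\geq4$ and the types are $1$ and $\ell-1$, and the same conclusion holds. Thus each of the $\ell$ pairwise disjoint intersections of consecutive edges is the set of slots of one of those edges. It follows that the $\ell$ sets of slots are exactly these intersections, and so are pairwise disjoint. But an ordinary vertex in such an intersection is a slot of both edges, a contradiction.

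\textbf{Case 2:} $r\geq k/2$ and $\ell$ is large. Now $m=p$ and $k\geq2p$. For each $\alpha$, at most $2k$ types are not interior. The $\alpha$-edges of one type have a common vertex, so at most $k$ of them lie in $T$. Hence the number of non-interior edges of $T$ is bounded in terms of $k$, and $T$ has $k$ consecutive interior edges.

Extend these to a maximal run $g_i,\dots,g_j$ of consecutive $\alpha$-edges of types $i,\dots,j$. Suppose that $j\leq\ell-2$, and let $g$ be the next edge of $T$. Then $g$ omits exactly $p$ vertices of $g_j$. The edge $g_j$ contains the $2p$ vertices $jp+1,\dots,jp+2p$ of $V_\alpha$, so $g$ contains at least $p$ of them. Consequently $g$ is an $\alpha$-edge of type at most $j+1$.

If its type is at most $j$, then $g$ contains $jp+1$. However, this vertex already lies in $\lceil k/p\rceil$ edges of the run, and $\lceil k/p\rceil$ is the maximum degree of $F$. So $g$ has type $j+1$, contradicting maximality. Hence $j=\ell-1$, and the symmetric argument gives $i=1$.
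\end{proof}

\begin{proof}[Proof of Theorem~\ref{overlap}]
Let $g$ be the edge of $T$ that is not among those in Claim~\ref{run}, and say that it is a $\beta$-edge. The set $Y=g\cap(g_1\cup g_{\ell-1})$ has $\min\{k,2r\}=r+m$ vertices.

Suppose that $\beta=\alpha$. Then $g$ contains $p$ consecutive vertices of $V_\alpha$. One of them has maximum degree in $F$, and it already has that degree in $g_1,\dots,g_{\ell-1}$. This is impossible.

Suppose that $\beta$ dominates $\alpha$. Then $g_1\cup g_{\ell-1}$ misses $V_\beta$, so all of $Y$ consists of slots of $g$. But $g$ has at most $r$ slots.

Finally, suppose that $\alpha$ dominates $\beta$. Then $g$ misses $V_\alpha$, so $Y$ consists of slots of $g_1$ and $g_{\ell-1}$. At most $m-1$ of these are not ordinary. Hence $g$ has at least $r+1$ ordinary vertices, which is also impossible.

Thus $H_1$ is $F$-free. By Claim~\ref{manyordinary}, any completion of $H_1$ to an $F$-saturated hypergraph has $O(n^r)$ edges.
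\end{proof}

\end{document}
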